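\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\rich}{\mathbf{rich}}

\title{A short proof that directed last-passage percolation\\ has exponentially many maximal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius: outside an event of exponentially small probability, directed last-passage percolation on $\bbZ^d$ with finitely supported weights has exponentially many maximal paths.
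\end{abstract}

\section{Introduction}

In directed last-passage percolation, every site $z$ of $\bbZ^d$, $d\ge2$, carries a random real weight $\omega_z$, and one looks for the directed paths that collect the most weight. When the weights are discrete, the optimum may be shared by many paths.

More precisely, let $e_1,\dots,e_d$ be the standard basis. A \emph{directed path} is a finite sequence $\pi$ of sites whose increments, or \emph{steps}, belong to $\{e_1,\dots,e_d\}$. Its \emph{length} is its number of sites, and its \emph{weight} is $W_\pi:=\sum_{z\in\pi}\omega_z$. Among the directed paths of length $n$ issued from $0$, those of largest weight form a set $\vec\Pi^{(n)}_{\rm max}$. We give a new proof of the following result of Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{DKNPS}.

\begin{theorem}\label{thm:line}
Suppose that the weights are iid with a finitely supported law. There is $\delta>0$ such that, for all sufficiently large $n$,
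\[
\bbP\big(|\vec\Pi^{(n)}_{\rm max}|\le 2^{\delta n}\big)\le \exp(-\delta n).
\]
\end{theorem}

Related results on the number of open paths in supercritical oriented percolation can be found in \cite{FY,GGM}, and on the number of paths whose weight exceeds a given level in \cite{CPV,KS}. Nakajima \cite{Nak} proved an analogue for undirected first-passage percolation; see also \cite{Jac}.

Our argument gives at the same time the point-to-point theorem of \cite{DKNPS}. Let $\vec\Pi^{(x)}_{\rm max}$ consist of the directed paths from $0$ to $x$ of largest weight. Write $\|\cdot\|$ for the $\ell^1$ norm, and set $C_\beta:=\{x\in\bbZ_+^d:\max_i x_i\le(1-\beta)\|x\|\}$.

\begin{theorem}\label{thm:point}
Suppose that the weights are iid with a finitely supported law, and let $\beta>0$. There is $\delta>0$ such that, for all $x\in C_\beta$ of sufficiently large norm,
\[
\bbP\big(|\vec\Pi^{(x)}_{\rm max}|\le 2^{\delta\|x\|}\big)\le \exp(-\delta\|x\|).
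\]
\end{theorem}

To describe the proof, normalize the extreme values of the weights to be $0$ and $1$. Suppose that a maximal path $\pi$ turns at a corner of a unit square, and let $z$ be the opposite corner. Following \cite{DKNPS}, we create a tie by resetting the weights in a ball around $z$, to $1$ on $\pi\cup\{z\}$ and to $0$ elsewhere. The difficulty is that some competing path may use the new weight of $z$ to overtake $\pi$.

In \cite{DKNPS}, this is prevented by making sure that $\pi$ \emph{gains} enough from the modification. No gain is possible where the weights of $\pi$ already equal $1$. Two further modifications are therefore used there, for paths of average weight equal to $1$ and close to $1$, followed by a coarse-graining argument. Each of the three modifications is analyzed with a multi-valued map principle, and a separate argument derives Theorem~\ref{thm:line} from Theorem~\ref{thm:point}. Two observations allow us to dispense with these steps.

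\smallskip
\noindent 1.~It is easier to make the competitor \emph{lose}. Suppose that some weight lies near $z$ in each of the $2d$ axis directions. A competitor crossing the new region of zeros could have collected this weight before the modification, just by reordering its steps. The condition on $z$ does not involve the performance of $\pi$, and a union bound shows that it holds at most turns.

\noindent 2.~If there are $N$ maximal paths, there are $N^2$ ordered pairs of them. Combined with the binomial formula, this replaces the multi-valued map principle.
\smallskip

We keep from \cite{DKNPS} the modification described above, the idea of bounding the number of maximal paths it creates, and the argument showing that maximal paths turn often. Modifying the weights only where they are typical, and finding such places by a union bound over paths, is a scheme due to van den Berg and Kesten \cite{BK}. Balancing the cost of modifications against the number of ways to place them goes back at least to Kesten's pattern theorem \cite{Kes}.

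Finiteness of the support plays no role below. Both theorems are proved for every bounded law having atoms at the minimum and at the maximum of its support.

\paragraph{Notation}
We consider paths $\pi=(\pi_0,\dots,\pi_n)$ with $\pi_0=0$, so that $\|\pi_k\|=k$. For Theorem~\ref{thm:point}, $n=\|x\|$ and $\Pi$ is the set of directed paths from $0$ to $x$. For Theorem~\ref{thm:line}, which we prove for length $n+1$, $\Pi$ is the set of all directed paths from $0$ with $n$ steps. In that case we put $\beta:=1/3$ and $x:=\lceil n/2\rceil e_1+\lfloor n/2\rfloor e_2$, which lies in $C_\beta$ for $n\ge2$. In both cases, $\calM=\calM(\omega)$ is the set of paths of largest weight in $\Pi$, and $N=N(\omega):=|\calM(\omega)|$. For a set $I$ of indices, $W_\pi(I):=\sum_{k\in I}\omega_{\pi_k}$.

An index $0<k<n$ is a \emph{turn} of $\pi$ if $\pi_k^*:=\pi_{k-1}+\pi_{k+1}-\pi_k$ differs from $\pi_k$. If $S$ is a set of turns containing no two consecutive integers, replacing $\pi_k$ by $\pi_k^*$ for all $k\in S$ gives a path $\pi^S\in\Pi$, and $(\pi^S)^S=\pi$.

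If the weights are constant, then $N=|\Pi|$, which is at least $2^{\beta n/2}$ by the first paragraph of Section~\ref{sec:fixed}. We discard this case. An increasing affine change of the weights does not affect $\calM$, so we assume that
\[
0\le\omega_z\le1\qquad\text{and}\qquad p:=\min\{\bbP(\omega_z=0),\bbP(\omega_z=1)\}>0.
\]
All constants, and the meaning of ``$n$ large'', depend only on $d$, $\beta$ and $p$.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} shows that maximal paths have many turns with weight nearby in every direction. In Section~\ref{sec:proof}, we create ties at these turns and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{A given path is rarely maximal}\label{sec:fixed}

Build a path $\sigma$ from $0$ to $x$ as follows. As long as the remaining displacement has two nonzero coordinates $i\ne j$, take a step $e_i$ and then a step $e_j$. When this is no longer possible, say after $m$ pairs of steps, go straight to $x$. The last $n-2m$ steps are equal, so $n-2m\le(1-\beta)n$. Hence $A:=\{1,3,\dots,2m-1\}$ is a set of $m\ge\beta n/2$ turns of $\sigma$, and the $2^m$ paths $\sigma^S$, $S\subset A$, belong to $\Pi$.

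\begin{proposition}\label{prop:fixed}
Let $c:=p^4\beta^2/8$. For every $\pi\in\Pi$, we have $\bbP(\pi\in\calM)\le e^{-cn}$.
\end{proposition}

\begin{proof}
For $1\le k\le n$, set $X_k:=\max\{\omega_{\sigma_k},\omega_{\sigma^A_k}\}-\omega_{\pi_k}$. Then $\sum_kX_k=\max_{S\subset A}W_{\sigma^S}-W_\pi$, which is nonpositive if $\pi\in\calM$. The variables $X_k$ take values in $[-1,1]$, and they are independent because $X_k$ only involves sites of norm $k$. For such variables, Hoeffding's inequality \cite{Hoe} states that the sum falls below its mean by $t>0$ or more with probability at most $e^{-t^2/(2n)}$. Since $\bbE[X_k]\ge p^2$ for $k\in A$ and $\bbE[X_k]=0$ otherwise, we may take $t=p^2\beta n/2$.
\end{proof}

\subsection{Maximal paths have many rich turns}

List the turns of $\pi$ in increasing order, and let $K_\pi$ consist of the first, the fifth, the ninth, and so on. This choice ensures that
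\begin{equation}\label{eq:lines}
\text{no line parallel to an axis contains two of the sites }\pi_k^*,\ k\in K_\pi.
\end{equation}
Indeed, if $k<l$ are in $K_\pi$, there is a turn $j$ with $k+2\le j\le l-2$. Coordinatewise, $\pi_k^*\le\pi_{j-1}\le\pi_{j+1}\le\pi_l^*$, and $\pi_{j+1}-\pi_{j-1}$ has two positive coordinates.

\begin{definition}
Let $r\ge1$ be an integer. A turn $k\in K_\pi$ is \emph{rich} if
\begin{equation}\label{eq:rich}
\sum_{t=1}^r\omega_{\pi_k^*+tu}\ge3
\end{equation}
for each $u\in\{\pm e_1,\dots,\pm e_d\}$. We write $\rich_\pi=\rich_\pi(\omega)\subset K_\pi$ for the set of rich turns.
\end{definition}

\begin{proposition}\label{prop:rich}
There exist $\kappa>0$ and $r\ge1$ such that, for $n$ large,
\[
\bbP\big(\exists\pi\in\calM:|\rich_\pi|<\kappa n\big)\le e^{-cn/2}+2d\,e^{-n}.
\]
\end{proposition}

\begin{proof}
A path is determined by its turns and the directions of its straight pieces. The number of paths with $|K_\pi|\le2\kappa n$ is therefore at most $\sum_{t\le8\kappa n}\binom nt d^{t+1}$. Choose $\kappa>0$ small enough for this sum to be at most $e^{cn/2}$ when $n$ is large. By Proposition~\ref{prop:fixed}, the probability that one of these paths is maximal is at most $e^{-cn/2}$.

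If $|K_\pi|>2\kappa n$ and $|\rich_\pi|<\kappa n$, there are a direction $u$ and a set $J\subset K_\pi$ with $|J|\ge\kappa n/(2d)$ such that \eqref{eq:rich} fails for this $u$ and all $k\in J$. For fixed $\pi$, $u$ and $J$, these failures are independent by \eqref{eq:lines}. Each has probability at most $q_r:=\bbP(\mathrm{Bin}(r,p)\le2)$. The union bound over $\pi$, $u$ and $J$ gives a total probability of at most
\[
d^n\cdot2d\cdot2^n\cdot q_r^{\kappa n/(2d)}.
\]
Since $q_r\to0$ as $r\to\infty$, we can choose $r$ so that $2d\,q_r^{\kappa/(2d)}\le e^{-1}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:line} and~\ref{thm:point}}\label{sec:proof}

Fix $\kappa$ and $r$ as in Proposition~\ref{prop:rich}. Given $\pi\in\Pi$ and $S\subset K_\pi$, let
\[
\Lambda:=\{z\in\bbZ^d:\|z-\pi_k^*\|\le dr\text{ for some }k\in S\},
\]
and define a new configuration by
\begin{equation}\label{eq:T}
\omega'_z:=\begin{cases}
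1&\text{if }z\in\Lambda\cap(\pi\cup\pi^S),\\
0&\text{if }z\in\Lambda\setminus(\pi\cup\pi^S),\\
\omega_z&\text{if }z\notin\Lambda.
\end{cases}
\end{equation}
Weights of paths in $\omega'$ are denoted by $W'$. The theorems follow from two lemmas. The first is deterministic, and says that the modification creates the intended ties and few others.

\begin{lemma}\label{lem:modif}
If $\pi\in\calM(\omega)$ and $S\subset\rich_\pi(\omega)$, then $\pi$ and $\pi^S$ belong to $\calM(\omega')$, and
\[
N(\omega')\le2^{|S|}N(\omega).
\]
\end{lemma}

The second is obtained from the first by counting pairs of maximal paths.

\begin{lemma}\label{lem:pairs}
With $\varepsilon:=\frac14\,p^{(2dr+1)^d}$, we have
\[
\bbE\Big[\frac1{N^2}\sum_{\pi\in\calM}(1+\varepsilon)^{|\rich_\pi|}\Big]\le1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:modif}]
Note that $\omega'\ge\omega$ on $\pi\cup\pi^S$ and $\omega'\le\omega$ elsewhere. For $k\in S$, the sites $\pi_{k-1},\pi_k,\pi_k^*,\pi_{k+1}$ have weight $1$ in $\omega'$, because $dr\ge2$. When splicing paths, we shall use that one can step from either of $\pi_j,\pi^S_j$ to either of $\pi_{j+1},\pi^S_{j+1}$. Fix $\rho\in\calM(\omega')$.

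\medskip
\noindent\textbf{Claim.} \emph{If $k\in S$ and $\rho_k=\pi_k^*$, then $\rho_{k-1}=\pi_{k-1}$ and $\rho_{k+1}=\pi_{k+1}$.}
\medskip

\noindent\emph{Proof of the Claim.}
Suppose that $\rho_{k+1}\ne\pi_{k+1}$. Let $I=\{k+1,\dots,l\}$ be the longest interval starting at $k+1$ on which $\rho$ avoids $\pi\cup\pi^S$. Thus either $l=n$ or $\rho_{l+1}\in\{\pi_{l+1},\pi^S_{l+1}\}$. Replacing $\rho$ by $\pi$ on $I$ gives a path of $\Pi$, so the maximality of $\rho$ in $\omega'$ implies
\begin{equation}\label{eq:first}
W'_\rho(I)\ge W'_\pi(I)\ge\omega'_{\pi_{k+1}}=1.
\end{equation}
Since $\omega'_{\rho_j}=0$ for all $j\in I$ with $j\le k+dr$, it follows that $l>k+dr$.

Among the $dr$ steps of $\rho$ between the indices $k$ and $k+dr$, at least $r$ are equal to the same vector $e_i$. Reorder these $dr$ steps so that the first $r$ equal $e_i$, and call the resulting path $\tau$. On $\{k+1,\dots,k+dr\}$, the path $\tau$ collects at least $3$ in $\omega$ because $k$ is rich, while $\rho$ collects nothing in $\omega'$. On the rest of $I$, the two paths coincide and $\omega\ge\omega'$ along them. Together with \eqref{eq:first}, this gives
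\[
W_\tau(I)\ge3+W'_\rho(I)\ge3+W'_\pi(I)\ge3+W_\pi(I).
\]
Now replace $\pi$ by $\tau$ at the indices $k,\dots,\min\{l+1,n\}$. The result is a path of $\Pi$. Compared with $\pi$ in the configuration $\omega$, it gains at least $3$ on $I$ and loses at most $1$ at each of the indices $k$ and $l+1$. This contradicts $\pi\in\calM(\omega)$.

Reading the paths backwards from $k$, and using \eqref{eq:rich} with $u=-e_i$, the same argument gives $\rho_{k-1}=\pi_{k-1}$. The Claim is proved.
\medskip

Let $U:=\{k\in S:\rho_k=\pi_k^*\}$. By the Claim, each $k\in U$ is a turn of $\rho$, with $\rho_k^*=\pi_k$. The path $\gamma:=\rho^U$ thus avoids $\pi^S\setminus\pi$ and satisfies $W'_\gamma=W'_\rho$. Since $\omega'\ge\omega$ on $\pi\setminus\gamma$ and $\omega'\le\omega$ on $\gamma\setminus\pi$,
\[
0\le W_\pi-W_\gamma\le W'_\pi-W'_\gamma=W'_\pi-W'_\rho\le0.
\]
Hence $\gamma\in\calM(\omega)$ and $\pi\in\calM(\omega')$. As $W'_{\pi^S}=W'_\pi$, we also have $\pi^S\in\calM(\omega')$. Finally, every $\rho\in\calM(\omega')$ has been written as $\gamma^U$ with $\gamma\in\calM(\omega)$ and $U\subset S$, so $N(\omega')\le2^{|S|}N(\omega)$.
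\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
For deterministic $\pi\in\Pi$ and $S\subset K_\pi$, set
\[
F_{\pi,S}(\omega):=N(\omega)^{-2}\,\mathbf 1\{\pi,\pi^S\in\calM(\omega)\}.
\]
The map $(\pi,S)\mapsto(\pi,\pi^S)$ is injective and $\calM\times\calM$ has $N^2$ elements. Therefore $\sum_{\pi,S}F_{\pi,S}\le1$.

The configuration $\omega'$ of \eqref{eq:T} is distributed as $\omega$ conditioned to take the prescribed values on $\Lambda$. The conditioning event has probability at least $p^{|\Lambda|}\ge(4\varepsilon)^{|S|}$. This and Lemma~\ref{lem:modif} give
\[
\bbE[F_{\pi,S}(\omega)]\ge(4\varepsilon)^{|S|}\,\bbE[F_{\pi,S}(\omega')]\ge\varepsilon^{|S|}\,\bbE\big[N^{-2}\,\mathbf 1\{\pi\in\calM,\ S\subset\rich_\pi\}\big].
\]
Sum over $\pi$ and $S$, and use $\sum_{S\subset\rich_\pi}\varepsilon^{|S|}=(1+\varepsilon)^{|\rich_\pi|}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:point}]
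Let $\calG$ be the event that every maximal path has at least $\kappa n$ rich turns. On $\calG$, the random variable in Lemma~\ref{lem:pairs} is at least $(1+\varepsilon)^{\kappa n}/N$. By Markov's inequality and Proposition~\ref{prop:rich}, for $n$ large,
\begin{align*}
\bbP\big(N\le2^{\delta(n+1)}\big)&\le\bbP(\calG^c)+\bbP\big(\calG\cap\{N\le2^{\delta(n+1)}\}\big)\\
&\le e^{-cn/2}+2d\,e^{-n}+2^{\delta(n+1)}(1+\varepsilon)^{-\kappa n}.
\end{align*}
If $0<\delta<\min\{c/2,\,1,\,\frac\kappa2\log(1+\varepsilon)\}$, the right-hand side is at most $e^{-\delta(n+1)}$ for $n$ large. The two choices of $\Pi$ give the two theorems.
\end{proof}

\end{document}
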